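\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{definition}{Definition}
\newdefinition{rmk}{Remark}
\newdefinition{ass}{Assumption}
\newproof{pf}{Proof}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sym}{sym}
\def\eps{\varepsilon}\def\vp{\varphi}
\def\bu{\bm u}\def\bv{\bm v}\def\bz{\bm z}\def\bn{\bm n}\def\bV{\bm V}
\def\bB{\bm B}\def\bZ{\bm Z}\def\bxi{\bm\xi}\def\brho{\bm\rho}\def\bj{\bm j}
\def\tu{\tilde{\bm u}}\def\hu{\hat{\bm u}}
\def\tth{\tilde\theta}\def\hth{\hat\theta}
\def\BS{\mathsf S}\def\BD{\mathsf D}\def\BT{\mathsf T}\def\BI{\mathsf I}
\def\BP{\mathsf P}\def\BA{\mathsf A}\def\BM{\mathsf M}
\def\jump#1{[\![#1]\!]}

\begin{document}
\begin{frontmatter}
\title{Sharp Interface Limit for Heat Conducting Two-Phase Fluids with Latent Heat and Marangoni Forces}
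\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We justify the sharp interface limit of a thermodynamically consistent Navier--Stokes--Fourier/Allen--Cahn system in three dimensions. The model includes latent heat, viscous heating, a temperature dependent surface tension, and transport coefficients that depend on phase and temperature. We first construct global weak solutions based on the entropy inequality. We then show that all such solutions with well-prepared data converge, at rate $\eps$ in the interface width, to the classical solution of the limit problem for as long as it exists. Convergence of the interfacial energy is proved rather than assumed. The argument also gives the limit from the Penrose--Fife system to the Stefan problem with surface tension and kinetic undercooling.
\end{abstract}
\end{frontmatter}

\section{Introduction and formulation of the problem}

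Let $\Omega=\mathbb R^3/\mathbb Z^3$, $T\in(0,\infty)$ and $Q=(0,T)\times\Omega$. Given an interface width $\eps\in(0,1]$ and initial values $(\bu_0,\theta_0,\vp_0)$, we look for a velocity $\bu$, a pressure $\pi$, a temperature $\theta>0$ and an order parameter $\vp\in[0,1]$ such that, on $Q$,
\begin{subequations}\label{PDE}
\begin{align}
\dot\bu+\nabla\pi&=\diver(\BS+\sigma(\theta)\BT),\qquad \diver\bu=0,\label{mom}\\
\eps\dot\vp&=-h+f(\theta)p,\label{AC}\\
\dot\theta-\diver(\kappa\nabla\theta)&=\BS:\BD\bu+\Xi+b\theta\,\BT:\nabla\bu .\label{heat}
\end{align}
\end{subequations}
A dot always stands for $\partial_t+\bu\cdot\nabla$, and $\BD\bu$ is the symmetric gradient. The phase fraction and the double-well potential are given by
\[
\chi=3\vp^2-2\vp^3,\qquad p=\chi'(\vp)=6\vp(1-\vp),\qquad W=\tfrac12p^2 .
\]
The diffuse area density, its variation and the capillary tensor are
\[
\Gamma=\frac\eps2|\nabla\vp|^2+\frac W\eps,\qquad h=-\eps\Delta\vp+\frac{W'(\vp)}\eps,\qquad \BT=\Gamma\,\BI-\eps\nabla\vp\otimes\nabla\vp ,
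\]
so that $\diver\BT=h\nabla\vp$. Further, $\BS=2\nu(\chi,\theta)\BD\bu$, $\kappa=\kappa(\chi,\theta)$, and
\[
\sigma(\theta)=a+b\theta,\qquad f(\theta)=\frac{\ell\theta-L}{\sigma(\theta)},\qquad
\Xi=a\eps\dot\vp^2-\frac{\Lambda\theta}{\sigma(\theta)}\dot\chi ,
\]
where $a,b,\ell,L$ are constants and $\Lambda=a\ell+bL$. These relations correspond to the internal energy and entropy
\[
e=\theta+a\Gamma+L\chi,\qquad s=\log\theta-b\Gamma+\ell\chi .
\]
Regular solutions conserve $\int_\Omega(\frac12|\bu|^2+e)$ and satisfy
\begin{equation}\label{ent}
\dot s+\diver(b\eps\dot\vp\nabla\vp-\kappa\nabla\log\theta)=\Pi:=\frac{\BS:\BD\bu+\sigma(\theta)\eps\dot\vp^2}{\theta}+\kappa|\nabla\log\theta|^2 .
\end{equation}
Models of this type were derived by Anderson, McFadden and Wheeler \cite{AMW} for solidification with convection. Without flow, and with $a=0$ and $b=1$, one obtains the Penrose--Fife system \cite{PF} in the form of \cite{Wang}.

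Formal expansions of the kind made in \cite{FP,AMW2} predict that, as $\eps\to0$, $\chi$ tends to the indicator function $\tilde\chi$ of a set $\Omega^+(t)$, separated from its exterior $\Omega^-(t)$ by a surface $\Sigma(t)$. Let $d$ be the signed distance to $\Sigma$, positive in $\Omega^+$. On $\Sigma$, put $\bn=\nabla d$, $k=-\Delta d$ and $w=\partial_td+\tu\cdot\bn$, and let $\jump\cdot$ be the trace from $\Omega^+$ minus the trace from $\Omega^-$. The expected limit $(\tu,\tth)$ is continuous and solves
\begin{subequations}\label{sharp}
\begin{align}
\partial_t\tu+\tu\cdot\nabla\tu+\nabla\tilde\pi&=\diver\tilde\BS,\qquad\diver\tu=0&&\text{in }\Omega^\pm,\label{s1}\\
\partial_t\tth+\tu\cdot\nabla\tth&=\diver(\tilde\kappa\nabla\tth)+\tilde\BS:\BD\tu&&\text{in }\Omega^\pm,\label{s2}\\
w&=f(\tth)-k&&\text{on }\Sigma,\label{s3}\\
-\jump{\tilde\BS-\tilde\pi\BI}\bn&=\tilde\sigma k\bn+\nabla_\Sigma\tilde\sigma&&\text{on }\Sigma,\label{s4}\\
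-\jump{\tilde\kappa\partial_{\bn}\tth}&=J+b\tth\diver_\Sigma\tu&&\text{on }\Sigma.\label{s5}
\end{align}
\end{subequations}
Here $\tilde\BS=2\nu(\tilde\chi,\tth)\BD\tu$, $\tilde\kappa=\kappa(\tilde\chi,\tth)$, $\tilde\sigma=\sigma(\tth)$ and $J=aw^2-\Lambda\tth w/\tilde\sigma$. Condition \eqref{s3} is the Gibbs--Thomson law with kinetic undercooling, $\nabla_\Sigma\tilde\sigma$ is the Marangoni force, and \eqref{s5} is the Stefan condition. The problem addressed here is to prove this limit.

Most rigorous results either linearise the temperature or freeze it. For models that are linear in the temperature and have no flow, the limit was established by Soner \cite{Soner} and by Caginalp and Chen \cite{CC}. For the Penrose--Fife system, Colli and Sprekels \cite{CS} treated a regime in which the interfacial energy disappears. The isothermal Navier--Stokes/Allen--Cahn system has been handled by spectral estimates \cite{AF,AFLM}, by varifold methods in two dimensions \cite{LT} and, for equal viscosities, in \cite{HL,AFM} by the relative entropy method of Fischer, Laux and Simon \cite{FLS}. For non-isothermal phase field systems, relative energies have given weak-strong uniqueness at fixed $\eps$ \cite{Lasarzik,BF}.

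The closest work known to us is that of Abels, Marveggio and Poiatti \cite{AMP}. For a related non-isothermal Navier--Stokes/Allen--Cahn model they construct weak solutions based on the entropy inequality, and they obtain a $BV$ solution in the limit under the hypothesis that the interfacial energies converge. To our knowledge, no unconditional convergence result is available for a system that couples flow, capillarity and the full heat equation.

One obstacle is that the a priori bounds do not make the energy flux $(\BS+\sigma(\theta)\BT)\bu$ integrable. We therefore adopt the idea used by Gazca-Orozco and Patel \cite{GP} for a single incompressible fluid, which goes back to Feireisl and Novotn\'y \cite{FN}. The energy is balanced only globally, the entropy inequality is imposed locally, and the latter is tested with a comparison temperature. We write $Q_\tau=(0,\tau)\times\Omega$.

\begin{definition}\label{def}
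A triple $(\bu,\theta,\vp)$ with $\diver\bu=0$, $\theta>0$ and $0\le\vp\le1$ is a dissipative weak solution of \eqref{PDE} if
\begin{gather*}
\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad \dot\vp\in L^2(Q),\qquad\Pi\in L^1(Q),\\
\vp\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\\
\theta,\log\theta\in L^\infty(0,T;L^1),\qquad\theta,\theta^{-1}\in L^2(0,T;H^1),
\end{gather*}
and the following hold for a.e.\ $\tau\in(0,T)$, the values at $t=0$ being those of the data:
\begin{itemize}
\item equation \eqref{AC} is satisfied a.e.\ in $Q$, and $\vp(0)=\vp_0$;
\item for every smooth solenoidal $\bV$,
\begin{equation}\label{wmom}
\Big[\int_\Omega\bu\cdot\bV\Big]_0^\tau=\int_{Q_\tau}\big[\bu\cdot\dot\bV-(\BS+\sigma(\theta)\BT):\nabla\bV\big];
\end{equation}
\item for every smooth $\psi\ge0$,
\begin{equation}\label{went}
\Big[\int_\Omega s\psi\Big]_0^\tau\ge\int_{Q_\tau}\big[s\dot\psi+(b\eps\dot\vp\nabla\vp-\kappa\nabla\log\theta)\cdot\nabla\psi+\Pi\psi\big];
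\end{equation}
\item the total energy does not exceed its initial value,
\begin{equation}\label{wen}
\Big[\int_\Omega\big(\tfrac12|\bu|^2+e\big)\Big]_0^\tau\le0 .
\end{equation}
\end{itemize}
\end{definition}

In Section \ref{sec:ex} we show that such solutions exist globally for large data. In Section \ref{sec:lim} we prove the main result, Theorem \ref{main}: with well-prepared data, every dissipative weak solution stays within distance $O(\eps)$ of a given classical solution of \eqref{sharp} on the whole of $[0,T]$.

The proof has to overcome a second obstacle. Latent heat and the Marangoni force produce kinks in $\tth$ and $\tu$ along $\Sigma$, whereas $\theta$ and $\bu$ bend along the diffuse interface. Between the two interfaces the gradients differ by an amount of order one. Combining the functionals of \cite{GP} and \cite{FLS} directly thus leaves an error of the size of the square root of the relative energy, which Gronwall's inequality cannot absorb. We move the kinks of the comparison functions by means of correctors. Compensating a kink in this way is an idea of Fischer and Hensel \cite{FH}, who used it for sharp interfaces with a viscosity jump. Our correctors are built differently: each solves one Poisson equation, and the interface is never approximated by a graph.

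\section{Galerkin approximations generate dissipative weak solutions}\label{sec:ex}

We write $\|\cdot\|_\beta$ for the norm of $L^\beta(\Omega)$ and $(\nabla\bu)_{ij}=\partial_ju_i$. Integrals without a domain are over $\Omega$, and repeated indices are summed. The notation $A\lesssim B$ means $A\le CB$. In this section, and only here, $C$ may depend on $\eps$.

\begin{ass}\label{ass1}
We have $a,b\ge0$, $a+b>0$ and $\ell,L\in\mathbb R$. The functions $\nu,\kappa$ are smooth on $[0,1]\times(0,\infty)$, and there are $c_1,c_2>0$ with
\[
c_1\le\frac{\nu(y,\theta)}{1+\theta}\le c_2,\qquad c_1\le\frac{\kappa(y,\theta)}{\theta^{-2}+\theta^2}\le c_2 .
\]
The data satisfy $\bu_0\in L^2$, $\diver\bu_0=0$, $\vp_0\in H^1$, $0\le\vp_0\le1$, $\theta_0>0$ and $\theta_0,\log\theta_0\in L^1$.
\end{ass}

The growth conditions restrict $\nu$ and $\kappa$ only as $\theta\to0$ and $\theta\to\infty$. We will repeatedly use the inequality
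\begin{equation}\label{GN}
\|\nabla\psi\|_4^2\lesssim\|\psi\|_\infty\|\Delta\psi\|_2 ,
\end{equation}
which shows in particular that $\BT\in L^2(Q)$ in Definition \ref{def}.

\begin{lem}\label{area}
Let $\bu$ and $\vp$ have the regularity in Definition \ref{def}. For smooth $\psi$ and all $\tau$,
\begin{equation}\label{Gam}
\Big[\int\Gamma\psi\Big]_0^\tau=\int_{Q_\tau}\big[\Gamma\dot\psi-\eps\dot\vp\nabla\vp\cdot\nabla\psi+(h\dot\vp+\BT:\nabla\bu)\psi\big].
\end{equation}
\end{lem}
\begin{pf}
For a spatial mollification $\vp_\delta$ of $\vp$ this is the chain rule. The commutator $\bu\cdot\nabla\vp_\delta-(\bu\cdot\nabla\vp)_\delta$ is bounded in $L^2$ by $C\|\nabla\bu\|_2\|\vp\|_\infty$ \cite{DL}. It tends to zero in $L^2(Q)$ for smooth $\bu$, and hence for all $\bu\in L^2(0,T;H^1)$ by density. So the material derivative of $\vp_\delta$ tends to $\dot\vp$ in $L^2(Q)$. Also $\vp_\delta\to\vp$ in $L^2(0,T;H^2)\cap L^4(0,T;W^{1,4})$, and in $H^1$ at each time. We may therefore pass to the limit.
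\end{pf}

By \eqref{AC} we have $h\dot\vp=-\eps\dot\vp^2+f\dot\chi$. Moreover, $af+L=\Lambda\theta/\sigma$ and $bf-\ell=-\Lambda/\sigma$. Lemma \ref{area} thus shows that \eqref{wen} and \eqref{went} are equivalent to
\begin{align}
\Big[\int\big(\tfrac12|\bu|^2+\theta\big)\Big]_0^\tau&\le\int_{Q_\tau}(\Xi-a\BT:\nabla\bu),\label{ren}\\
\Big[\int\psi\log\theta\Big]_0^\tau&\ge\int_{Q_\tau}\big[\dot\psi\log\theta-\kappa\nabla\log\theta\cdot\nabla\psi\big]\notag\\
&\quad+\int_{Q_\tau}\psi\Big[\kappa|\nabla\log\theta|^2+\frac{\BS:\BD\bu+\Xi}\theta+b\BT:\nabla\bu\Big].\label{rent}
\end{align}

For the approximation, let $V_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$. Replace $a,b$ by $a_n=a+\frac1n$, $b_n=b+\frac1n$, and define $\sigma_n,f_n,\Lambda_n$ accordingly. Then $f_n$ and $1/\sigma_n$ are bounded on $(0,\infty)$. Choose smooth data $\bu_{0,n}\in V_n$, $\vp_{0,n}\in[0,1]$ and $\theta_{0,n}>0$ such that $\bu_{0,n}\to\bu_0$ in $L^2$, $\vp_{0,n}\to\vp_0$ in $H^1$, and $\theta_{0,n}\to\theta_0$, $\log\theta_{0,n}\to\log\theta_0$ in $L^1$.

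\begin{prop}\label{approx}
The modified system, with \eqref{mom} projected onto $V_n$, has a solution $(\bu_n,\theta_n,\vp_n)$ on $[0,T]$ with the regularity in Definition \ref{def}. It satisfies \eqref{went} and \eqref{wen} with equality.
\end{prop}
\begin{pf}
Fix $M$ such that $\frac12M^2$ exceeds the initial energy plus $|L|$. Consider continuous pairs $(\bar\bu,\bar\theta)$ with $\bar\bu(t)\in V_n$, $\|\bar\bu(t)\|_2\le M$ and $K^{-1}\le\bar\theta\le K$, where $K$ is chosen below.

First solve \eqref{AC} with $(\bar\bu,\bar\theta)$ in place of $(\bu,\theta)$. The reaction term is Lipschitz in $\vp\in[0,1]$ and vanishes at $0$ and $1$, so there is a unique solution with values in $[0,1]$. By maximal regularity, $\partial_t\vp$ and $\nabla^2\vp$ are bounded in every $L^\beta(Q)$, $\beta<\infty$, independently of $K$.

Next, with $\nu_1=\nu(\chi,\bar\theta)/(1+\bar\theta)$ and dots taken along $\bar\bu$, solve the linear equation
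\begin{gather*}
\dot\theta-\diver(\kappa(\chi,\bar\theta)\nabla\theta)=F_0+F_1\theta,\qquad F_0=2\nu_1|\BD\bar\bu|^2+a_n\eps\dot\vp^2,\\
F_1=2\nu_1|\BD\bar\bu|^2-\Lambda_n\dot\chi/\sigma_n(\bar\theta)+b_n\BT:\nabla\bar\bu .
\end{gather*}
Here $F_0\ge0$, and $F_0,F_1$ are bounded in every $L^\beta(Q)$ independently of $K$. Thus $\theta\ge0$, and for each $\delta>0$ the function $-\log(\theta+\delta)$ is a subsolution with right-hand side $|F_1|$. The global supremum estimate of \cite[Ch.~III, \S7]{LSU} uses only the lower ellipticity bound. It gives $K^{-1}\le\theta\le K$ with a constant independent of $\bar\theta$, and this fixes $K$. The De Giorgi--Nash theorem then gives a uniform H\"older bound on $\theta$.

Finally, solve the linear system of ordinary differential equations obtained by projecting \eqref{mom}, with these $\theta,\vp$ and with convective term $\bar\bu\cdot\nabla\bu$. Retract $\bu(t)$ radially onto the ball of radius $M$. The resulting map sends our closed convex set of pairs into a compact subset of itself. It is continuous, because each of the three problems has a unique solution. Schauder's theorem provides a fixed point.

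As long as $\|\bu\|_2\le M$, the fixed point solves the modified system. Testing \eqref{mom} with $\bu$ and \eqref{heat} with $1$ gives equality in \eqref{ren}, hence in \eqref{wen}. By the choice of $M$, the value $\|\bu\|_2=M$ is never reached. Testing \eqref{heat} with $\psi/\theta$ gives equality in \eqref{rent}, hence in \eqref{went}.
\end{pf}

\begin{lem}\label{bounds}
The approximate solutions are bounded, uniformly in $n$, in all the spaces listed in Definition \ref{def}.
\end{lem}
\begin{pf}
We drop the index on the solution. The energy identity and the entropy identity with $\psi=1$ bound $\sup_t\int(|\bu|^2+\theta+|\log\theta|)$ and $\int_Q\Pi$. By Assumption \ref{ass1},
\[
\Pi\gtrsim|\BD\bu|^2+|\nabla\theta|^2+|\nabla\theta^{-1}|^2 .
\]
At each time, $|\log\theta|\le C$ on a set of measure at least $\frac12$. The inequalities of Korn and Poincar\'e therefore bound $\bu$, $\theta$ and $\theta^{-1}$ in $L^2(0,T;H^1)$.

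Since $|f_n(\theta)|\lesssim\theta+\theta^{-1}$, the function $f_n(\theta)$ is bounded in $L^2(Q)$. By \eqref{GN} and \eqref{AC},
\[
\|\BT\|_2\lesssim1+\|\Delta\vp\|_2\lesssim1+\|\dot\vp\|_2+\|f_n(\theta)\|_2 .
\]
Hence \eqref{Gam} with $\psi=1$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int\Gamma+\frac\eps2\|\dot\vp\|_2^2\lesssim1+\|f_n(\theta)\|_2^2+\|\nabla\bu\|_2^2,
\]
which yields the bounds on $\vp$.
\end{pf}

\begin{thm}\label{exist}
Under Assumption \ref{ass1}, system \eqref{PDE} has a dissipative weak solution for every $\eps\in(0,1]$ and $T>0$.
\end{thm}
\begin{pf}
The equations bound $\partial_t\bu_n$ and $\partial_t\log\theta_n$ in $L^1(0,T;H^{-3})$, and $\partial_t\vp_n$ in $L^2(0,T;H^{-1})$. By the Aubin--Lions--Simon lemma \cite{Simon}, along a subsequence, $\bu_n$ and $\log\theta_n$ converge in $L^2(Q)$ and a.e., and $\vp_n$ converges in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and a.e.

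At each time the set $\{|\log\theta_n|>K\}$ has measure at most $C/K$. The bound in $L^2(0,T;L^6)$ then gives
\[
\int_{Q\cap\{|\log\theta_n|>K\}}(\theta_n+\theta_n^{-1})^2\lesssim K^{-2/3}.
\]
So $\theta_n^{\pm1}\to\theta^{\pm1}$ in $L^2(Q)$. The same follows for the coefficients $\nu$, $\sigma_n$, $f_n$ and $\kappa/(\theta_n+\theta_n^{-1})$.

The sequences $\nabla\bu_n$, $\dot\vp_n$, $\BT_n$, $s_n$ and $\nabla(\theta_n-\theta_n^{-1})=(\theta_n+\theta_n^{-1})\nabla\log\theta_n$ converge weakly in $L^2(Q)$ to the corresponding expressions in the limit. Also $s_n(\tau)\to s(\tau)$ in $L^1$ for a.e.\ $\tau$, after a further extraction. This identifies the limit of every term in \eqref{AC}, \eqref{wmom} and \eqref{went} except $\Pi_n$.

Each of the three terms of $\Pi_n$ is a nonnegative, a.e.\ convergent coefficient times the square of a weakly convergent sequence. Egorov's theorem and weak lower semicontinuity give $\liminf\int_{Q_\tau}\Pi_n\psi\ge\int_{Q_\tau}\Pi\psi$. Finally, \eqref{wen} follows from Fatou's lemma.
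\end{pf}

\section{Sharp interface limit}\label{sec:lim}

We now compare dissipative weak solutions with a classical solution of \eqref{sharp}. From here on, constants are independent of $\eps$ and of the weak solution.

\begin{ass}\label{ass2}
The surfaces $\Sigma(t)=\partial\Omega^\pm(t)$, $t\in[0,T]$, form a smooth family of closed embedded surfaces. The functions $\tu$ and $\tth>0$ are continuous on $\overline Q$. In each phase, $\tu,\tilde\pi,\tth$ are smooth in $(t,x)$ up to the boundary, and \eqref{sharp} holds.
\end{ass}

Fix $\delta>0$ such that $\{|d|<2\delta\}$ is a tubular neighbourhood of $\Sigma(t)$ for all $t$. Take an even $\eta\in C_c^\infty(-\delta,\delta)$ with $\eta(0)=1$ and $0\le\eta(r)\le1-cr^2$ for $|r|\le\delta$, where $c>0$. Let $\bB$ be a smooth field equal to $-\partial_td\,\nabla d$ on $\{|d|\le\delta\}$, and put
\[
N=\int_0^d\eta(r)\,\mathrm dr,\qquad\bxi=\nabla N,\qquad k=-\diver\bxi,\qquad w=(\tu-\bB)\cdot\bxi .
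\]
This extends $k$ and $w$, and with them $J$, from $\Sigma$ to $\Omega$. We have $|N|\simeq|d|$ and $1-|\bxi|^2\simeq N^2$. From $|\nabla d|=1$ and \eqref{s3},
\begin{equation}\label{geo}
\partial_tN+\bB\cdot\nabla N=0,\qquad(\bxi\cdot\nabla)\bB=0,\qquad|f(\tth)-k-w|\lesssim|N| .
\end{equation}
Set $g=\chi-\tilde\chi$, $q=p^2/\eps$ and $\bZ=\eps\nabla\vp-p\bxi$. Following \cite{FLS}, we measure the interface error by
\[
m=\Gamma-\bxi\cdot\nabla\chi=\frac{|\bZ|^2}{2\eps}+\frac12(1-|\bxi|^2)q .
\]
We add it to the functional of \cite{GP} and define the relative energy
\begin{equation}\label{relen}
\mathcal E=\int\Big[\frac12|\bu-\tu|^2+\theta-\tth-\tth\log\frac\theta{\tth}+(a+1)m+|gN|\Big].
\end{equation}

\begin{thm}\label{main}
Let Assumptions \ref{ass1} and \ref{ass2} hold and let $\gamma>1$. There are $\eps_0,C>0$, depending only on $\gamma$, the constitutive functions and the classical solution, with the following property. If $\eps\le\eps_0$, every dissipative weak solution with $\mathcal E(0)\le\eps^\gamma$ satisfies
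\[
\mathcal E(t)\le C\,\mathcal E(0)\qquad\text{for a.e. }t\in(0,T).
\]
In particular, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{rate}
\|\bu-\tu\|_2+\|\theta-\tth\|_1+\|\chi-\tilde\chi\|_1+\Big|\int\Gamma-\operatorname{area}\Sigma(t)\Big|\le C\,\mathcal E(0)^{1/2}.
\end{equation}
The data $\bu_0=\tu(0)$, $\theta_0=\tth(0)$, $\vp_0=(1+\mathrm e^{-6d(0)/\eps})^{-1}$ satisfy $\mathcal E(0)\le C\eps^2$, so that for them the error in \eqref{rate} is $O(\eps)$.
\end{thm}

We begin with some elementary bounds. Substituting $\eps\nabla\vp=p\bxi+\bZ$ gives
\begin{equation}\label{pt}
\begin{gathered}
m\le2\Gamma\lesssim q+m,\qquad q\lesssim\min\{\Gamma,\eps^{-1}\},\qquad \eps^{-1}|\bZ|^2+N^2\Gamma\lesssim m,\\
|\bxi\times\nabla\chi|+|q-\bxi\cdot\nabla\chi|+|N|q\lesssim\sqrt{mq},\\
|\BT-q(\BI-\bxi\otimes\bxi)|\lesssim m+\sqrt{mq}.
\end{gathered}
\end{equation}
For $x\in\Sigma$, let $\psi^\sharp(x)$ be the essential supremum of $|\psi|$ on the normal segment $\{x+r\bn:|r|<\delta\}$. The fundamental theorem of calculus, applied to $\psi^2$ and $\psi^4$, gives
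\begin{equation}\label{sharpf}
\|\psi^\sharp\|_{L^2(\Sigma)}^2\lesssim\|\psi\|_2\|\psi\|_{H^1},\qquad\|\psi^\sharp\|_{L^4(\Sigma)}\lesssim\|\psi\|_{H^1}.
\end{equation}
Since $|g|\le1$, on each segment we have
\begin{equation}\label{bath}
\Big(\int_{-\delta}^\delta|g|\,\mathrm dr\Big)^2\le4\int_{-\delta}^\delta|g||r|\,\mathrm dr .
\end{equation}
Outside the tube $\{|d|<\delta\}$ we have $g^2\lesssim|gN|$. Hence
\begin{equation}\label{thin}
\int|g\psi|\lesssim\|gN\|_1^{1/2}\|\psi\|_{H^1},\qquad\|g\|_1+\|gN\|_2\lesssim\|gN\|_1^{1/2}.
\end{equation}

\paragraph{The correctors}
By a \emph{profile} we mean a fixed smooth function $\Phi(t,x,y)$ on $\overline Q\times[0,1]$. We write
\[
\langle\Phi\rangle=\Phi(\cdot,\chi)-\Phi(\cdot,\tilde\chi).
\]
Then $|\langle\Phi\rangle|\lesssim|g|$. If $\partial_y\Phi$ vanishes for $x\in\Sigma(t)$, then $|\langle\Phi\rangle|\lesssim|gN|$.

On $\Sigma$, let $\BP=\BI-\bn\otimes\bn$, $j=\jump{\tilde\kappa\partial_{\bn}\tth}$ and $\bj=\BP\jump{\tilde\BS}\bn$. By \eqref{s4}, $\bj=-\nabla_\Sigma\tilde\sigma$. With the superscript $-$ denoting traces from $\Omega^-$, define
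\begin{equation}\label{prof}
\alpha(y)=\frac{\tilde\kappa^-\partial_{\bn}\tth^-+yj}{\kappa(y,\tth)}-\partial_{\bn}\tth^-,\qquad
\bm\alpha(y)=\frac{\BP\tilde\BS^-\bn+y\bj}{\nu(y,\tth)}-\frac{\BP\tilde\BS^-\bn}{\nu(0,\tth)} .
\end{equation}
Both vanish at $y=0$, and $\bm\alpha\cdot\bn=0$. Since $\tth,\tu$ are continuous and $\diver\tu=0$, we have $\jump{\nabla\tth}=\alpha(1)\bn$ and $\jump{\nabla\tu}=\bm\alpha(1)\otimes\bn$. We extend $j,\bj,\alpha,\bm\alpha$ smoothly to all $x\in\Omega$.

Let $\mathcal HG$ be the mean-free solution of $\Delta\mathcal HG=\diver(G\bxi)$, applied componentwise to vectors, and let $\mathbb P$ be the Leray projector. The correctors and the new comparison functions are
\[
\zeta=\mathcal H\langle\alpha\rangle,\qquad\bz=\mathbb P\mathcal H\langle\bm\alpha\rangle,\qquad\hth=\tth+\zeta,\qquad\hu=\tu+\bz .
\]
Below, $F$ stands for $\zeta$ or a component of $\bz$. We have
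\begin{equation}\label{dual}
\int\psi\,\mathcal HG=-\int G\,\bxi\cdot\bm\Psi,\qquad\bm\Psi=\nabla\Delta^{-1}\Big(\psi-\int\psi\Big).
\end{equation}
So \eqref{thin}, the Calder\'on--Zygmund inequality and $W^{1,4}\subset L^\infty$ give, for $1<\beta<\infty$,
\begin{equation}\label{F0}
\|F\|_2\lesssim\|gN\|_1^{1/2},\qquad\|F\|_{W^{1,\beta}}\le C_\beta\|g\|_\beta\le C_\beta,\qquad\|F\|_\infty\lesssim\|gN\|_1^{1/8}.
\end{equation}
Put $R=\eps\dot\vp-\eps(\tu-\bB)\cdot\nabla\vp$. Since $\partial_t\tilde\chi+\bB\cdot\nabla\tilde\chi=0$, the function $G=\langle\Phi\rangle$ satisfies
\begin{equation}\label{Gt}
\begin{aligned}
\partial_tG+\bB\cdot\nabla G={}&\langle\partial_t\Phi+\bB\cdot\nabla_x\Phi\rangle+\eps^{-1}\partial_y\Phi(\cdot,\chi)\,pR\\
&-(\bu-\tu)\cdot\big(\nabla[\Phi(\cdot,\chi)]-\nabla_x\Phi(\cdot,\chi)\big).
\end{aligned}
\end{equation}
Thus $\partial_tG\in L^2(0,T;H^{-1})$, and $\hu,\hth\in C([0,T];W^{1,6})\cap H^1(0,T;L^2)$.

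Let $[0,T_1]\subset[0,T]$ be the largest interval on which $\|\zeta\|_\infty\le\frac12\min\tth$. By \eqref{F0}, $T_1>0$ for small $\eps$. On this interval, let $E$ be the functional \eqref{relen} with $(\hu,\hth)$ in place of $(\tu,\tth)$. The first bound in \eqref{F0} shows that $E\simeq\mathcal E$. We set
\[
\bv=\bu-\hu,\qquad\lambda=\log(\theta/\hth),\qquad\mu=h-kp,
\]
and, for $\bV\in H^1$,
\[
\mathcal R(\bV)=\int(\BT:\nabla\bV+k\bV\cdot\nabla\chi)=-\int\mu\,\bV\cdot\nabla\vp .
\]

\begin{lem}\label{REI}
For a.e.\ $\tau\in(0,T_1)$ we have $E(\tau)\le E(0)+\int_0^\tau\mathcal G$. Here $\mathcal G=\mathcal G_1+(a+1)\mathcal G_2+\mathcal G_3$ belongs to $L^1(0,T_1)$, and
\begin{align*}
\mathcal G_1&=\int\big[-\bv\cdot\dot{\hu}-\lambda\dot{\hth}+\BS:\BD\hu-\mathrm e^{-\lambda}\BS:\BD\bu-\kappa\hth\nabla\log\theta\cdot\nabla\lambda\\
&\qquad\quad+(1-\mathrm e^{-\lambda})\Xi-\sigma(\hth)\BT:\nabla\bv+b(\theta-\hth)\BT:\nabla\hu\big],\\
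\mathcal G_2&=\mathcal R(\bu-\tu)+\int\big[\eps^{-1}\mu R+m\diver\bB-\eps^{-1}\bZ\otimes\bZ:\nabla\bB\big],\\
\mathcal G_3&=\int N\big[(\bu-\tu)\cdot\nabla\chi-\eps^{-1}pR-g\diver\bB\big].
\end{align*}
\end{lem}
\begin{pf}
In \eqref{wmom} and \eqref{rent} the densities belong to $L^2(Q)$, the fluxes to $L^1(0,T;L^{3/2})$ and the sources to $L^1(Q)$. By density we may take $\bV=\hu$ and $\psi=\hth$. Subtract both relations from \eqref{ren} and add
\[
\Big[\int\big(\tfrac12|\hu|^2+\hth\log\hth-\hth\big)\Big]_0^\tau=\int_{Q_\tau}\big(\hu\cdot\dot{\hu}+\dot{\hth}\log\hth\big).
\]
This bounds the increment of the kinetic and thermal parts of $E$ by $\int_0^\tau\mathcal G_1$.

The next computation is a form of the one in \cite{FLS,HL}. Since $\int m=\int(\Gamma-k\chi)$, Lemma \ref{area} gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int m&=\int\mu\dot\vp+\mathcal R(\bu)-\int\partial_t\bxi\cdot\nabla\chi\\
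&=\int\frac{\mu R}\eps+\mathcal R(\bu-\tu)+\mathcal R(\bB)-\int\partial_t\bxi\cdot\nabla\chi .
\end{align*}
The field $\diver(\bB\otimes\bxi-\bxi\otimes\bB)$ is solenoidal, hence orthogonal to $\nabla\chi$. With $(\bxi\cdot\nabla)\bB=0$, this reads
\[
\int k\bB\cdot\nabla\chi=-\int\big((\bB\cdot\nabla)\bxi+\bxi\diver\bB\big)\cdot\nabla\chi .
\]
Differentiating the first identity in \eqref{geo} gives $\partial_t\xi_i+\bB\cdot\nabla\xi_i=-\xi_j\partial_iB_j$. Therefore
\[
\mathcal R(\bB)-\int\partial_t\bxi\cdot\nabla\chi=\int(m\diver\bB-\partial_i\vp\,\partial_iB_j\,Z_j).
\]
Here $\partial_i\vp$ may be replaced by $Z_i/\eps$, again because $(\bxi\cdot\nabla)\bB=0$. This produces $\mathcal G_2$.

Finally, $|gN|=-gN$. So \eqref{Gt} with $\Phi=y$ and \eqref{geo} give $\frac{\mathrm d}{\mathrm dt}\int|gN|=\mathcal G_3$.
\end{pf}

\paragraph{Estimates at a fixed time}
Let $\gamma_1=(1+\gamma)/2$. Until the last step of the proof we fix a time in $(0,T_1)$, outside a null set, at which
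\begin{equation}\label{boot}
E\le\eps^{\gamma_1}.
\end{equation}
Put $\Theta=\sinh\lambda$ and
\begin{gather*}
X=E^{1/2}+\|\bv\|_{H^1}+\|\Theta\|_{H^1}+\eps^{-1/2}\|\mu\|_2,\qquad Y=E^{1/4}X^{1/2}+\eps^{1/6}X,\\
\|\psi\|_*=\|\psi\|_2^{1/2}\|\psi\|_{H^1}^{1/2}+\eps^{1/6}\|\psi\|_{H^1}.
\end{gather*}
Note that $E^{1/2}\le Y\le2X$. Our aim is the inequality $\mathcal G\le-cX^2+CXY$.

The thermal part of the integrand of $E$ is $\hth(\mathrm e^\lambda-1-\lambda)$. It controls $\Theta^2$ where $|\lambda|\le1$, and it shows that $\{|\lambda|>1\}$ has measure $O(E)$. Hence $\|\Theta\|_2\lesssim E^{1/2}+E^{1/3}\|\Theta\|_6$, and
\begin{equation}\label{small}
\|\bv\|_*+\|\Theta\|_*+\|\lambda\|_*\lesssim Y .
\end{equation}

\begin{lem}\label{trace}
There is a set $\mathcal A\subset\Omega$ such that
\begin{equation}\label{good}
\int_{\Omega\setminus\mathcal A}\Gamma\lesssim E,\qquad\int_{\mathcal A}|\psi|^\beta\,\Gamma\lesssim\int_\Sigma(\psi^\sharp)^\beta\quad(\beta=2,4).
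\end{equation}
Moreover, for $\psi,\bV\in H^1$,
\begin{equation}\label{tr}
\int q\psi^2\lesssim\|\psi\|_*^2,\qquad\|m\|_{4/3}+\|q1_{\Omega\setminus\mathcal A}\|_{4/3}\lesssim Y,\qquad|\mathcal R(\bV)|\lesssim X\|\bV\|_* .
\end{equation}
\end{lem}
\begin{pf}
On a.e.\ normal segment,
\[
\int_{-\delta}^\delta\Gamma\,\mathrm dr=\int_{-\delta}^\delta(m-\eta'\chi)\,\mathrm dr\le C+\int_{-\delta}^\delta m\,\mathrm dr ,
\]
and $\Gamma=m$ outside the tube. So \eqref{good} holds for the union $\mathcal A$ of the segments on which the integral of $m$ is at most $1$.

If $0\le\omega\lesssim\eps^{-1}$ and $\int\omega\lesssim E$, then, since $E\le\eps$,
\begin{equation}\label{om}
\|\omega\|_{3/2}\lesssim E^{2/3}\eps^{-1/3}\le\eps^{1/3},\qquad\|\omega\|_{4/3}\lesssim E^{3/4}\eps^{-1/4}\le E^{1/2}.
\end{equation}
This gives the bound on $q1_{\Omega\setminus\mathcal A}$. Together with \eqref{good}, \eqref{sharpf} and $H^1\subset L^6$, it also gives
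\begin{equation}\label{tr2}
\int\psi^2\min\{\Gamma,\eps^{-1}\}\lesssim\|\psi\|_*^2,
\end{equation}
which contains the first bound in \eqref{tr}.

For the other two, split $\vp=\vp_1+\vp_2$, where $-\eps\Delta\vp_2+\eps^{-1}\vp_2=\mu$. Then $(1-\eps^2\Delta)\vp_1=\vp-W'(\vp)+\eps kp$ is bounded. The Bessel kernel and its gradient are integrable, so $|\vp_1|+\eps|\nabla\vp_1|\lesssim1$. In particular, $\vp_2$ is bounded. Let $\Gamma_2=\eps|\nabla\vp_2|^2+\eps^{-1}\vp_2^2$. A direct computation gives
\[
\mu=-\diver\bZ+\eps^{-1}p'(\vp)\big(p(1-|\bxi|^2)-\bxi\cdot\bZ\big)=-\diver\bZ+O\big(\sqrt{m/\eps}\big).
\]
Testing the equation for $\vp_2$ with $\vp_2$ therefore yields $\int\Gamma_2\lesssim E$. Plancherel's theorem gives $\eps\|\Delta\vp_2\|_2+\eps^{-1}\|\vp_2\|_2\lesssim\|\mu\|_2$. By \eqref{GN}, it follows that $\|\Gamma_2\|_2\lesssim\|\mu\|_2\le\eps^{1/2}X$.

Now $m\le2\Gamma\lesssim\eps^{-1}+\Gamma_2$, so that $m\lesssim\min\{m,\eps^{-1}\}+\Gamma_2$. By \eqref{om}, $\|m\|_{4/3}\lesssim Y$. Next,
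\[
\eps|\nabla\vp_1|^2\lesssim\min\{\Gamma,\eps^{-1}\}+\min\{\Gamma_2,\eps^{-1}\},
\]
so \eqref{tr2} and \eqref{om} give $|\int\mu\bV\cdot\nabla\vp_1|\lesssim X\|\bV\|_*$. Finally,
\[
\mu\nabla\vp_2=\diver\big(\tfrac12\Gamma_2\BI-\eps\nabla\vp_2\otimes\nabla\vp_2\big),
\]
whence $|\int\mu\bV\cdot\nabla\vp_2|\lesssim\eps^{1/2}X\|\nabla\bV\|_2\le X\|\bV\|_*$.
\end{pf}

From \eqref{thin} and \eqref{tr} we obtain
\begin{equation}\label{lin}
\int(|g|+\sqrt{mq})|\psi|\lesssim E^{1/2}\|\psi\|_{H^1},\qquad\int m|\psi|\lesssim Y\|\psi\|_{H^1}.
\end{equation}
The next lemma shows that a flux carried by the layer between the two interfaces moves a source from one interface to the other.

\begin{lem}\label{layer}
If $G=\langle\Phi\rangle$ or $G=\chi\langle\Phi\rangle$ for a profile $\Phi$, then
\begin{equation}\label{tang}
\Big|\int G\,(\xi_i\partial_l-\xi_l\partial_i)\psi\Big|\lesssim E^{1/2}\|\psi\|_{H^1}.
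\end{equation}
If $\bm M$ is a vector-valued profile with $\bm M\cdot\bn=j_0+yj_1$ on $\Sigma$, where $j_0,j_1$ are smooth functions on $\overline Q$, then
\begin{equation}\label{transfer}
\int\langle\bm M\rangle\cdot\nabla\psi=\int_\Sigma j_1\psi-\int qj_1\psi+O(E^{1/2}\|\psi\|_{H^1}).
\end{equation}
\end{lem}
\begin{pf}
The vector field $\xi_i\partial_l-\xi_l\partial_i$ is solenoidal, because $\bxi$ is a gradient. It is tangent to $\Sigma$, so it annihilates $\tilde\chi$. Applied to $G$, it therefore gives a function bounded by $C(|g|+|\bxi\times\nabla\chi|)$. An integration by parts, \eqref{pt} and \eqref{lin} prove \eqref{tang}.

For \eqref{transfer}, write
\[
\partial_l\psi=\xi_l\,\bxi\cdot\nabla\psi+\xi_i(\xi_i\partial_l-\xi_l\partial_i)\psi+(1-|\bxi|^2)\partial_l\psi ,
\]
and note that $\langle\bm M\cdot\bxi\rangle=j_1g+O(|gN|)$. By \eqref{tang} and \eqref{thin}, the left-hand side of \eqref{transfer} equals, up to the stated error,
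\[
\int j_1g\,\bxi\cdot\nabla\psi=\int_\Sigma j_1\psi-\int j_1\psi\,\bxi\cdot\nabla\chi-\int g\psi\diver(j_1\bxi).
\]
We conclude by \eqref{pt} and \eqref{lin}.
\end{pf}

\begin{lem}\label{corr}
Let $(F,G)$ be $(\zeta,\langle\alpha\rangle)$ or a component of $(\bz,\langle\bm\alpha\rangle)$, and let $\brho=\nabla F-G\bxi$. Then $\|\brho\|_\beta\le C_\beta$ for $\beta<\infty$, and
\begin{gather}
\|\brho\|_2^2+\int F^2\,\Gamma\lesssim E,\qquad\int(|F|+|\nabla F|+|\nabla F|^2)|\psi|\lesssim E^{1/2}\|\psi\|_{H^1},\label{F1}\\
\Big|\int\bV\cdot\BT\nabla F\Big|\lesssim Y\|\bV\|_{H^1}\qquad\text{for all }\bV\in H^1.\label{F2}
\end{gather}
\end{lem}
\begin{pf}
The $L^\beta$ bound follows from \eqref{F0}. The field $\nabla\mathcal HG-G\bxi$ is solenoidal. Its mean is $O(E^{1/2})$ by \eqref{thin}, and its curl is $O(E^{1/2})$ in $H^{-1}$ by \eqref{tang}. Hence it is $O(E^{1/2})$ in $L^2$. Since $\langle\bm\alpha\rangle\cdot\bxi=O(|gN|)$, it follows that $\|\diver\mathcal H\langle\bm\alpha\rangle\|_2\lesssim E^{1/2}$. So the Leray projector changes the gradient by $O(E^{1/2})$ in $L^2$, and $\|\brho\|_2\lesssim E^{1/2}$ in both cases.

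On each normal segment, $F^\sharp\lesssim\int_{-\delta}^\delta(|F|+|g|+|\brho|)\,\mathrm dr$. With \eqref{bath}, this gives $\|F^\sharp\|_{L^2(\Sigma)}^2\lesssim E$. As $F$ is bounded, \eqref{good} yields $\int F^2\Gamma\lesssim E$. The second bound in \eqref{F1} follows from $|\nabla F|\lesssim|g|+|\brho|$, from \eqref{lin}, and from $\int|\brho|^2|\psi|\le\|\brho\|_2\|\brho\|_3\|\psi\|_6$.

For \eqref{F2}, put $A_{il}=V_i\xi_l-V_l\xi_i$. Then
\[
\bV\cdot\BT\nabla F=A_{il}\,\partial_l\chi\,\partial_iF+m\,\bV\cdot\nabla F-(\bV\cdot\nabla\vp)(\bZ\cdot\nabla F).
\]
Since $A_{il}$ is antisymmetric,
\[
\int A_{il}\,\partial_l\chi\,\partial_iF=-\int\chi\,\partial_iF\,\partial_lA_{il}
=-\int\chi\rho_i\,\partial_lA_{il}-\frac12\int\chi G\,(\xi_i\partial_l-\xi_l\partial_i)A_{il}.
\]
This is $O(E^{1/2}\|\bV\|_{H^1})$ by \eqref{F1} and \eqref{tang}. The remaining two terms are bounded by a multiple of
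\[
|\bV||\nabla F|\big(m+q1_{\Omega\setminus\mathcal A}+\sqrt{mq}\,1_{\mathcal A}\big).
\]
By \eqref{tr}, the first two summands contribute at most $CY\|\bV\|_6\|\nabla F\|_{12}$. The third contributes at most
\[
CE^{1/2}\Big(\int_{\mathcal A}q|\bV|^4\Big)^{1/4}\Big(\int q|\nabla F|^4\Big)^{1/4}.
\]
The middle factor is $O(\|\bV\|_{H^1})$ by \eqref{good} and \eqref{sharpf}. Since $\gamma_1>1$, interpolation between $L^2$ and a large $L^\beta$ gives $\int|\brho|^4\lesssim E^{1/\gamma_1}\le\eps$. Thus $\int q|\nabla F|^4\lesssim\int q+\eps^{-1}\int|\brho|^4\lesssim1$.
\end{pf}

Let $\vartheta=|\Theta|+|\zeta|$. The functions $\nabla\hu$ and $\nabla\hth$ are bounded in $L^6$. Each is also the sum of a bounded function and one that is $O(E^{1/2})$ in $L^2$. Using $\|\Theta\|_3\lesssim\|\Theta\|_*$, \eqref{small}, \eqref{tr} and \eqref{F1}, we get
\begin{equation}\label{vth}
\int\vartheta^2\big(q+|\nabla\hu|^2+|\nabla\hth|^2\big)\lesssim Y^2,\qquad\|\theta-\hth\|_{H^1}+\|\lambda\|_{H^1}\lesssim X .
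\end{equation}
Since $a+b>0$, we have $|\theta-\hth|/\sigma(\theta)\lesssim|\Theta|$, and hence $|f(\theta)-f(\tth)|\lesssim\vartheta$. By \eqref{AC},
\[
R_1:=\eps\dot\vp-wp=-\mu+(f(\theta)-k-w)p,\qquad R=R_1-(\tu-\bB)\cdot\bZ .
\]
So \eqref{geo}, \eqref{pt} and \eqref{vth} give
\begin{equation}\label{Rmu}
\|R+\mu\|_2+\|R_1+\mu\|_2\lesssim\eps^{1/2}Y .
\end{equation}
We can now show that $(\hu,\hth)$ nearly solves the balance laws with the sources placed on the diffuse interface. Write $\hat\nu=\nu(\chi,\tth)$ and $\hat\kappa=\kappa(\chi,\tth)$.

\begin{lem}\label{cons}
We have
\begin{align}
\int\big[\dot{\hu}\cdot\bv+2\hat\nu\,\BD\hu:\BD\bv+\tilde\sigma\BT:\nabla\bv\big]&=O(XY),\label{c1}\\
\int\big[\dot{\hth}\lambda+\hat\kappa\nabla\hth\cdot\nabla\lambda-\lambda\big(2\hat\nu|\BD\hu|^2+Jq+b\tth\,\BT:\nabla\tu\big)\big]&=O(XY).\label{c2}
\end{align}
\end{lem}
\begin{pf}
In this proof, $\approx$ means equality up to $O(XY)$.

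\emph{Material derivatives.} Let $G=\langle\Phi\rangle$. Differentiate \eqref{dual} in time with $\psi$ fixed, insert \eqref{Gt}, and integrate the two transport terms by parts. This gives
\begin{align*}
\Big|\int\psi\,\partial_t\mathcal HG\Big|&\lesssim\int|g|(|\bm\Psi|+|\nabla\bm\Psi|)+\int\frac{p|R|}\eps|\bm\Psi|+\|\bu-\tu\|_2\|\bm\Psi\|_{H^1}\\
&\lesssim E^{1/2}\|\psi\|_{H^1}+X\|\psi\|_2,
\end{align*}
by \eqref{thin}, \eqref{tr} and \eqref{Rmu}. Since $\mathbb P\bv=\bv$, \eqref{small} shows that $\int\partial_t\bz\cdot\bv\approx0$ and $\int\lambda\,\partial_t\zeta\approx0$. Now
\[
\dot{\hu}=\partial_t\tu+\tu\cdot\nabla\tu+\partial_t\bz+\tu\cdot\nabla\bz+(\bu-\tu)\cdot\nabla\hu .
\]
Tested with $\bv$, the last two terms are $O(E^{1/2}X)$, by \eqref{F1} and by H\"older's inequality with exponents $2,3,6$. The same argument applies to $\hth$. Using \eqref{sharp} and integrating by parts in each phase, we find
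\begin{align}
\int\dot{\hu}\cdot\bv+\int\tilde\BS:\nabla\bv&\approx\int_\Sigma(\tilde\sigma k\bn-\bj)\cdot\bv,\label{a1}\\
\int\dot{\hth}\lambda+\int\tilde\kappa\nabla\tth\cdot\nabla\lambda-\int\lambda\,\tilde\BS:\BD\tu&\approx-\int_\Sigma j\lambda .\label{a2}
\end{align}

\emph{Fluxes.} Extend the traces $\nabla\tu^-$ and $\nabla\tth^-$ smoothly off $\Sigma$, and let $\theta_\Sigma$ be a smooth positive extension of $\tth|_\Sigma$. Define the profiles
\[
\BA=\nabla\tu^-+\bm\alpha\otimes\bxi,\qquad\BM=2\nu(y,\theta_\Sigma)\sym\BA,\qquad\bm M=\kappa(y,\theta_\Sigma)(\nabla\tth^-+\alpha\bxi).
\]
We have $\nabla\tu=\BA(\cdot,\tilde\chi)+O(|N|)$ and $\tth=\theta_\Sigma+O(|N|)$. By Lemma \ref{corr}, $\|\nabla\bz-\langle\BA\rangle\|_2\lesssim E^{1/2}$. Consequently
\[
2\hat\nu\,\BD\hu-\tilde\BS=\langle\BM\rangle+O\big(|gN|+|\nabla\bz-\langle\BA\rangle|\big),
\]
with a remainder that is $O(E^{1/2})$ in $L^2$. In the same way, $\hat\kappa\nabla\hth-\tilde\kappa\nabla\tth-\langle\bm M\rangle$ is $O(E^{1/2})$ in $L^2$. The definition \eqref{prof} says exactly that, on $\Sigma$,
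\[
\big(\BM-(\bxi\cdot\BM\bxi)\BI\big)\bn=\BP\tilde\BS^-\bn+y\bj,\qquad\bm M\cdot\bn=\tilde\kappa^-\partial_{\bn}\tth^-+yj .
\]
The multiple of $\BI$ does not contribute, because $\diver\bv=0$. Applying \eqref{transfer} row by row gives
\begin{align}
\int(2\hat\nu\,\BD\hu-\tilde\BS):\nabla\bv&\approx\int_\Sigma\bj\cdot\bv-\int q\,\bj\cdot\bv,\label{b1}\\
\int(\hat\kappa\nabla\hth-\tilde\kappa\nabla\tth)\cdot\nabla\lambda&\approx\int_\Sigma j\lambda-\int qj\lambda .\label{b2}
\end{align}

\emph{Sources.} By the definition of $\mathcal R$,
\[
\int\tilde\sigma\BT:\nabla\bv=\mathcal R(\tilde\sigma\bv)-\int_\Sigma\tilde\sigma k\,\bv\cdot\bn+\int g\,\bv\cdot\nabla(\tilde\sigma k)-\int\bv\cdot\BT\nabla\tilde\sigma .
\]
By \eqref{s4} and \eqref{pt}, $\BT\nabla\tilde\sigma=-q\bj+O(m+\sqrt{mq})$. Hence \eqref{tr} and \eqref{lin} give
\[
\int\tilde\sigma\BT:\nabla\bv\approx-\int_\Sigma\tilde\sigma k\,\bv\cdot\bn+\int q\,\bj\cdot\bv .
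\]
Adding this to \eqref{a1} and \eqref{b1} proves \eqref{c1}.

Similarly, \eqref{s5} and \eqref{pt} give $-qj=Jq+b\tth\,\BT:\nabla\tu+O(m+\sqrt{mq})$. Moreover,
\[
\big|2\hat\nu|\BD\hu|^2-\tilde\BS:\BD\tu\big|\lesssim|g|+|\nabla\bz|+|\nabla\bz|^2 .
\]
In view of \eqref{lin} and \eqref{F1}, the sum of \eqref{a2} and \eqref{b2} yields \eqref{c2}.
\end{pf}

\paragraph{Proof of Theorem \ref{main}}
We first treat $\mathcal G_2$ and $\mathcal G_3$. We have $|\mathcal R(\bv)|\lesssim XY$ by \eqref{tr} and \eqref{small}. By \eqref{F1}, $|\mathcal R(\bz)|\lesssim X(\int|\bz|^2\Gamma)^{1/2}\lesssim XY$. With \eqref{Rmu} and \eqref{pt}, it follows that
\begin{equation}\label{G23}
\begin{gathered}
\mathcal G_2\le-\eps^{-1}\|\mu\|_2^2+CXY,\\
\mathcal G_3\lesssim E^{1/2}\Big[\Big(\int q|\bu-\tu|^2\Big)^{1/2}+X\Big]\lesssim XY .
\end{gathered}
\end{equation}
Next we add the left-hand sides of \eqref{c1} and \eqref{c2} to $\mathcal G_1$. The material derivatives cancel, and four groups of terms remain. The pointwise bounds below follow from Taylor's formula where $|\lambda|\le1$, and from Assumption \ref{ass1} where $|\lambda|>1$.

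The viscous terms equal
\[
-2\nu\mathrm e^{-\lambda}|\BD\bv|^2+2(\nu+\hat\nu-2\nu\mathrm e^{-\lambda})\BD\hu:\BD\bv+2\big(\nu(1-\mathrm e^{-\lambda})-\hat\nu\lambda\big)|\BD\hu|^2 .
\]
Here $\nu\mathrm e^{-\lambda}\gtrsim1$, and the other two coefficients are $O(\vartheta)$ and $O(\vartheta^2)$. By \eqref{vth}, the integral is at most $-c\|\BD\bv\|_2^2+CXY$.

The conduction terms equal
\[
-\kappa\hth|\nabla\lambda|^2+(\hat\kappa-\kappa)\nabla\hth\cdot\nabla\lambda .
\]
Since $\kappa\simeq\cosh^2\lambda$ and $|\hat\kappa-\kappa|\lesssim\vartheta\cosh\lambda$, their integral is at most $-c\|\nabla\Theta\|_2^2+CXY$.

The capillary terms are $b$ times
\[
-\int\zeta\,\BT:\nabla\bv+\int(\theta-\hth)\BT:\nabla\bz+\int(\theta-\hth-\tth\lambda)\BT:\nabla\tu .
\]
For the first integral we use
\[
\int\zeta\,\BT:\nabla\bv=\mathcal R(\zeta\bv)+\int\chi\,\bv\cdot\nabla(k\zeta)-\int\bv\cdot\BT\nabla\zeta .
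\]
As $\|\zeta\bv\|_*\lesssim\|\bv\|_*$, this is $O(XY)$ by \eqref{tr}, \eqref{F1} and \eqref{F2}. The second integral is $O(XY)$ by \eqref{F2} and \eqref{vth}. In the third, $|\theta-\hth-\tth\lambda|\lesssim\min\{\vartheta^2,|\Theta|\}$ and $|\BT|\lesssim q+m$. So it is $O(XY)$ by \eqref{vth} and \eqref{lin}.

For the phase transition terms, we substitute $\eps\dot\vp=wp+R_1$ and obtain
\begin{align*}
(1-\mathrm e^{-\lambda})\Xi-\lambda Jq&=q\Big[aw^2(1-\mathrm e^{-\lambda}-\lambda)-\Lambda w\Big(\frac{\theta-\hth}{\sigma(\theta)}-\frac{\tth\lambda}{\tilde\sigma}\Big)\Big]\\
&\quad+\frac{pR_1}\eps\Big[2aw(1-\mathrm e^{-\lambda})-\Lambda\frac{\theta-\hth}{\sigma(\theta)}\Big]+a(1-\mathrm e^{-\lambda})\frac{R_1^2}\eps .
\end{align*}
The brackets are $O(\vartheta^2)$ and $O(\vartheta)$, and $1-\mathrm e^{-\lambda}\le1$. By \eqref{vth} and \eqref{Rmu}, the integral is at most $a\eps^{-1}\|\mu\|_2^2+CXY$. This is the reason for the weight $a+1$ in \eqref{relen}.

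Collecting these bounds and \eqref{G23} gives
\[
\mathcal G\le-c\|\BD\bv\|_2^2-c\|\nabla\Theta\|_2^2-\eps^{-1}\|\mu\|_2^2+CXY .
\]
By Korn's inequality, \eqref{small} and Young's inequality, for small $\eps$ we conclude that
\begin{equation}\label{final}
\mathcal G\le-cX^2+CE^{1/4}X^{3/2}+C\eps^{1/6}X^2\le CE
\end{equation}
at a.e.\ time at which \eqref{boot} holds.

It remains to remove the hypothesis \eqref{boot}. The function $\bar E(\tau)=E(0)+\int_0^\tau\mathcal G$ is continuous on $[0,T_1]$. It majorises $E$ a.e., and $\bar E(0)\le C\eps^\gamma<\eps^{\gamma_1}$. Let $[0,T_2]\subset[0,T_1]$ be the largest interval on which $\bar E\le\eps^{\gamma_1}$. There, \eqref{final} and Gronwall's inequality give
\[
\bar E\le\mathrm e^{CT}E(0)\le C\eps^\gamma .
\]
By \eqref{F0} and continuity in time, also $\|\zeta\|_\infty\le C\eps^{\gamma/8}$ on $[0,T_2]$. For small $\eps$, the conditions defining $T_1$ and $T_2$ thus hold strictly at $T_2$. Hence $T_2=T_1=T$, and $\mathcal E(t)\le C\mathcal E(0)$ because $E\simeq\mathcal E$.

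Estimate \eqref{rate} follows from the definition of $\mathcal E$, from \eqref{thin}, and from the identity $\int\Gamma-\operatorname{area}\Sigma=\int(m+kg)$. Finally, the data in the theorem satisfy $\eps\nabla\vp_0=p\nabla d$. Therefore $m=(1-\eta(d))q\lesssim\eps^{-1}d^2\mathrm e^{-|d|/\eps}$ and $|g|\lesssim\mathrm e^{-|d|/\eps}$ at $t=0$, which gives $\mathcal E(0)\lesssim\eps^2$. \qed

\begin{rmk}
Theorems \ref{exist} and \ref{main} also hold for the model without flow, in which $\bu=\tu=\bm0$ and \eqref{mom}, \eqref{s1}, \eqref{s4} are deleted. In the proofs one takes $V_n=\{\bm0\}$ and $\bv=\bz=\bm0$. Then \eqref{c1} is trivial, and no other estimate uses the deleted equations. For $a=0$ and $b=1$, this proves that the Penrose--Fife system
\[
\partial_t(\theta+L\chi)=\diver(\kappa\nabla\theta),\qquad\eps\partial_t\vp=\eps\Delta\vp-\frac{W'(\vp)}\eps+\Big(\ell-\frac L\theta\Big)\chi'(\vp),
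\]
with $\kappa$ as in Assumption \ref{ass1}, converges at rate $\eps$ to the Stefan problem with the interface conditions $\jump{\tilde\kappa\partial_{\bn}\tth}=Lw$ and $w+k=\ell-L/\tth$.
\end{rmk}

\begin{rmk}
For the data in Theorem \ref{main} the rate $\eps$ cannot be improved, since $\|\chi-\tilde\chi\|_1\simeq\eps$ already at $t=0$. Other data are restricted only through $\mathcal E(0)\le\eps^\gamma$. For example, the initial velocity may be perturbed by any solenoidal field of size $\eps^\beta$ in $L^2$, for any $\beta>\frac12$.
\end{rmk}

\begin{rmk}
The classical solution in Assumption \ref{ass2} is taken as given. We do not develop the local existence theory of \eqref{sharp}; for closely related problems, see \cite{PS}. Our results are also limited to the periodic setting, to equal densities and heat capacities, and to a kinetic undercooling that persists in the limit. Whether convergence holds when $\mathcal E(0)$ tends to zero arbitrarily slowly is left open.
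\end{rmk}

\end{document}
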